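\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\dcat}[1]{{\mathsf{D}(#1)}}
\newcommand{\lotimes}[1]{\otimes^{\mathbf L}_{#1}}
\newcommand{\shift}{{\mathsf\Sigma}}
\newcommand{\dd}{\partial}
\newcommand{\hh}[1]{\operatorname{H}(#1)}
\newcommand{\HH}[2]{\operatorname{H}_{#1}(#2)}
\newcommand{\Ext}[4]{\operatorname{Ext}^{#1}_{#2}(#3,#4)}
\newcommand{\Hom}[3]{\operatorname{Hom}_{#1}(#2,#3)}
\newcommand{\Rhom}[3]{\mathsf{R}\!\operatorname{Hom}_{#1}(#2,#3)}
\newcommand{\lol}[2]{\ell\ell_{#1}\,#2}
\newcommand{\gll}{\operatorname{g\ell\ell}}
\newcommand{\level}[2]{\operatorname{level}_{#1}^{k}(#2)}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\amp}{\operatorname{amp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\fa}{{\mathfrak a}}
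\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\ST}{{\mathsf t}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title[Levels over complete intersections]
{Levels over complete intersections\\ and the orders of their relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The level of a complex over a complete intersection local ring, with respect
to the residue field, is bounded below in terms of its complexity, its
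amplitude, and the orders of the relations of the ring. The bound is attained
for every complexity and every amplitude precisely when the initial forms of
the relations are a regular sequence. Complete intersection domains are
constructed, over every field, for which the Loewy Length Conjecture fails.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the number of steps needed to build a complex over
a complete intersection local ring $(R,\fm,k)$ out of the residue field. Let
$M$ be a complex with finite nonzero homology, and set $c=\codim R$ and
$r=c-\cx_RM$. The main theorem of Avramov and Iyengar in \cite{AI}, first
obtained with Buchweitz and Miller in \cite[11.3]{ABIM}, reads
\[
\sum_{n\in\BZ}\lol R{\HH nM}\ \ge\ \level RM\ \ge\ r+1\,.
\]
The invariants involved are recalled in Section~\ref{S:levels}. Briggs, Grifo,
and Pollitz \cite{BGP} have found bounds of this kind over arbitrary local
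rings. These bounds do not involve the orders $d_1\le\dots\le d_c$ of the
relations of $R$. For modules of finite projective dimension, KC and Pollitz
\cite{KP} proved one that does: $\lol RM\ge 1+\sum_{i=1}^c(d_i-1)$.

Our main result, Theorem~\ref{thm:main}, contains both statements. It asserts
that
\[
\level RM\ \ge\ r+1+\sum_{i=1}^{r-\amp M}(d_i-2)\,.
\]
It also shows that the sum of the Loewy lengths satisfies the stronger
inequality in which $\amp M$ is replaced by one less than the number of nonzero
homology modules. As in \cite{AI}, the proof passes through exterior algebras,
which are treated in Section~\ref{S:exterior}. The new ingredient, in
Section~\ref{S:koszul}, is a description of levels over a Koszul complex as
Loewy lengths of DG modules. It is compatible with truncation, and this is how
the amplitude enters. The two are combined in Section~\ref{S:ci1}, where a
version for arbitrary local rings is also recorded.

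The last two sections deal with optimality. In Section~\ref{S:ci2} we show that
if the initial forms of the relations are a regular sequence, then our bound is
the exact minimum of the level for each complexity and each amplitude, and that
this happens in no other case. For modules of finite projective dimension over
the remaining rings, the Loewy Length Conjecture of Corso, Huneke, Polini, and
Ulrich predicts that the minimum is attained by a quotient of $R$ by a system
of parameters. Asgharzadeh \cite{As} showed that this can fail when $k$ is
finite. In Section~\ref{S:gll} we show that it fails over every field, by
arbitrarily large amounts. The same rings disprove a conjecture from \cite{KP}
on flat extensions.

\section{Levels}
\label{S:levels}

In this section $A$ is a non-negative graded-commutative DG algebra, equipped
with a surjective morphism onto a field $k$. Its derived category is denoted
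$\dcat A$. Our conventions on DG modules and semifree resolutions are those of
\cite[\S\S1--2]{AI}, and `finite' means finitely generated.

\begin{chunk}
\label{ch:levels}
Only the zero object of $\dcat A$ has level $0$. The objects of level at most
$1$ are the retracts of finite direct sums of shifts of $k$. For $l\ge2$, those
of level at most $l$ are the retracts of the middle terms of exact triangles
$X'\to X\to X''\to$ where $X'$ has level at most $l-1$ and $X''$ has level at
most $1$. This defines $\level AX$.

An exact functor that sends $k$ to $k$ does not raise levels. A complex $M$
with finite homology over a local ring $(R,\fm,k)$ satisfies
\[
\level RM\le\sum_{n\in\BZ}\lol R{\HH nM}\,,
\quad\text{where}\quad \lol RH=\inf\{l\ge0\mid \fm^lH=0\}\,;
\]
see \cite[1.2, 1.4]{AI}. Equality holds when $M$ is a module, since by
induction $\fm^l$ annihilates the homology of each complex of level at most $l$.
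\end{chunk}

\begin{chunk}
The \emph{complexity} $\cx_AX$ is the least integer $d\ge0$ such that
$\rank_k\Ext nAXk$ is bounded by a multiple of $n^{d-1}$ for $n\gg0$. The
\emph{amplitude} $\amp X$ is the difference between the largest and the
smallest $n$ with $\HH nX\ne0$. A quasi-isomorphism of DG algebras induces an
equivalence of derived categories; when it is compatible with the maps to $k$,
the equivalence preserves levels, complexities, and amplitudes.
\end{chunk}

\begin{chunk}
\label{ch:built}
We say that $X$ is \emph{built from} $X_1,\dots,X_s$ if there are exact
triangles $Y_{j-1}\to Y_j\to X_j\to$ for $1\le j\le s$, with $Y_0=0$ and
$Y_s=X$.

The truncation $\tau_{\le a}X=X/(X_{>a}+\dd(X_{a+1}))$ defines an endofunctor
of $\dcat A$. Successive truncations show that a DG module with finitely many
nonzero homology modules is built from shifts of those modules, each used once.
\end{chunk}

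We use the following form of the well-known Ghost Lemma.

\begin{lemma}
\label{lem:ghost}
Let $\alpha\colon\mathsf F\to\mathsf G$ and $\beta\colon\mathsf G\to\mathsf H$
be natural transformations of exact endofunctors of $\dcat A$. If
$X'\to X\to X''\to$ is an exact triangle with $\alpha_{X''}=0$ and
$\beta_{X'}=0$, then $\beta\alpha$ vanishes on every retract of $X$.
\end{lemma}

\begin{proof}
The composition of $\alpha_X$ with $\mathsf GX\to\mathsf GX''$ is zero, so
$\alpha_X$ factors through $\mathsf GX'\to\mathsf GX$. The composition of the
latter map with $\beta_X$ factors through $\beta_{X'}$. Thus
$\beta_X\alpha_X=0$, and naturality takes care of retracts.
\end{proof}

\section{Exterior algebras}
\label{S:exterior}

In this section $k$ is a field and $\Lambda$ is the exterior $k$-algebra on
indeterminates $\xi_1,\dots,\xi_c$ of degree one, with zero differential. We
fix a DG $\Lambda$-module $V$ with $0<\rank_k\hh V<\infty$ and set
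$r=c-\cx_\Lambda V$.

\begin{chunk}
\label{ch:ext}
The algebra $S=\Ext{}\Lambda kk$ is a polynomial ring on the space
$S^2=\Hom k{\Lambda_1}k$. The $S$-module $\Ext{}\Lambda Vk$ is finite, of Krull
dimension $\cx_\Lambda V$; see \cite[4.5, 4.7, 5.1]{AI}. In particular,
$r\ge0$. A nonzero linear form $\chi\in S^2$ is, up to a nonzero scalar, the
class of the exact sequence
\[
0\to\shift k\to\Lambda/(\Ker\chi)\to k\to0\,.
\]
\end{chunk}

The next lemma is an analog of the reduction of codimension in \cite{Av}.

\begin{lemma}
\label{lem:restrict}
If $k$ is infinite, then there are elements $\xi'_i\in\xi_i+\sum_{j>r}k\xi_j$,
for $1\le i\le r$, such that $V$ has complexity zero over the subalgebra they
generate.
\end{lemma}

\begin{proof}
We induce on $\cx_\Lambda V$, and may assume that it is positive. Set
$C=\Ext{}\Lambda Vk$. Choose $\chi\in S^2$ with $\chi(\xi_c)\ne0$ that lies in
no associated prime of $C$ other than $S^{>0}$. The space $\Ker\chi$ has a
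basis $\{\xi_i-a_i\xi_c\}_{i<c}$ with $a_i\in k$. Let $\Gamma$ be the
subalgebra that it generates. As $\Lambda$ is free over $\Gamma$ and
$\Hom\Gamma\Lambda k\cong\shift^{-1}\Lambda/(\Ker\chi)$, adjunction and
\ref{ch:ext} give exact sequences
\[
0\to(C/\chi C)^n\to\Ext n\Gamma Vk\to(0:_C\chi)^{n-1}\to0\,.
\]
The module $(0:_C\chi)$ has finite length and $\dim_S(C/\chi C)=\dim_SC-1$.
Hence $\cx_\Gamma V=\cx_\Lambda V-1$, and the induction hypothesis applies over
$\Gamma$.
\end{proof}

Fix integers $1\le w_1\le\dots\le w_c$, called \emph{weights}. For
$T\subseteq\{1,\dots,c\}$ set $w(T)=\sum_{i\in T}w_i$, and let $\xi_T$ be the
product, in increasing order, of the $\xi_i$ with $i\in T$. Let $J(l)$ be the
ideal spanned by the $\xi_T$ with $w(T)\ge l$.

\begin{theorem}
\label{thm:ext}
Assume that $V$ is a retract in $\dcat\Lambda$ of an object built from DG
modules $V_1,\dots,V_s$ with $J(l_j)V_j=0$. For every decomposition
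$\{1,\dots,r\}=T_1\sqcup\dots\sqcup T_s$ there is then an index $j$ with
$l_j>w(T_j)$.
\end{theorem}

\begin{proof}
Suppose $l_j\le w(T_j)$ holds for each $j$. Extending scalars, we may assume
that $k$ is infinite. The elements in Lemma~\ref{lem:restrict} satisfy
$\xi'_i\in J(w_i)$, so $\xi'_{T_j}$ lies in $J(l_j)$. After restriction to the
subalgebra they generate we may therefore assume
\[
c=r\,,\qquad \cx_\Lambda V=0\,,\qquad\text{and}\qquad
\xi_{T_j}V_j=0\quad\text{for } 1\le j\le s\,.
\]

Let $\Gamma_j$ be the subalgebra generated by $\{\xi_i\}_{i\in T_j}$, and $P_j$
a semifree resolution over $\Gamma_j$ of its ideal $k\xi_{T_j}$. The DG
$\Lambda$-module $C_j=P_j\otimes_{\Gamma_j}\Lambda$ is semifree, and comes with
a morphism $\iota_j\colon C_j\to\Lambda$ whose image is $\xi_{T_j}\Lambda$.
Thus $\iota_j\otimes_\Lambda V_j=0$. Set
\[
\iota=\iota_1\otimes\dots\otimes\iota_s\colon
C_1\otimes_\Lambda\dots\otimes_\Lambda C_s\to\Lambda\,.
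\]
Lemma~\ref{lem:ghost}, applied inductively to the functors
$C_1\otimes_\Lambda\dots\otimes_\Lambda C_j\otimes_\Lambda-$, shows that
$\iota\otimes_\Lambda V$ is zero in $\dcat\Lambda$.

On the other hand, one has $\Lambda=\Gamma_1\otimes_k\dots\otimes_k\Gamma_s$,
so the source of $\iota$ is isomorphic to $P_1\otimes_k\dots\otimes_kP_s$.
Hence $\iota$ is a quasi-isomorphism onto the ideal $k\omega$, where
$\omega=\xi_1\cdots\xi_c$. Let $F$ be a minimal semifree resolution of $V$, so
that $\dd(F)\subseteq\Lambda_{\ge1}F$. The map $\hh{\iota\otimes_\Lambda F}$
is then identified with $\hh{\omega F}\to\hh F$. Since $\cx_\Lambda V=0$ and
$\hh V\ne0$, a basis of $F$ over $\Lambda$ is finite and non-empty. If $v$ is a
basis element of largest degree, then $\omega v$ is a nonzero cycle in the top
degree of $F$, so it is not a boundary. Thus
$\hh{\iota\otimes_\Lambda F}\ne0$, a contradiction.
\end{proof}

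\section{Koszul complexes}
\label{S:koszul}

In this section $(Q,\fq,k)$ is a regular local ring and $q_1,\dots,q_e$ is a
minimal generating set of $\fq$. We fix integers $2\le d_1\le\dots\le d_c$ and
elements $f_i\in\fq^{d_i}$, which need not form a regular sequence. For
$0\le r\le c$ and $a\ge0$ set
\[
\lambda(r,a)=r+1+\sum_{i=1}^{r-a}(d_i-2)\,,
\]
where the sum is zero when $a\ge r$. This function is strictly increasing in
$r$.

\begin{construction}
\label{con:tate}
Let $A=Q\langle x_1,\dots,x_c\rangle$ and $E=Q\langle y_1,\dots,y_e\rangle$ be
the Koszul complexes with $\dd(x_i)=f_i$ and $\dd(y_j)=q_j$. Let
$\fa=\fq A+A_{\ge1}$ be the kernel of $A\to k$. Write $f_i=\sum_jb_{ij}q_j$
with $b_{ij}\in\fq^{d_i-1}$. In the DG algebra $B=A\otimes_QE$ the elements
\[
z_i=x_i-\sum_{j=1}^eb_{ij}y_j
\]
are cycles, and their products $z_T$ form a basis of $B$ over $E$.

Following Tate \cite{Ta}, adjoin to $B$ divided power variables
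$t_1,\dots,t_c$ of degree two with $\dd(t_i^{(n)})=z_it_i^{(n-1)}$, and call
the result $U$. As a complex, $U$ is the tensor product over $\BZ$ of $E$ and
the complexes $\BZ\langle z_i,t_i\rangle$, each of which is homotopy
equivalent to $\BZ$. Thus $U$ is a semifree resolution of $k$ over $A$. The
monomials in the $y_j$ and the $t_i^{(n)}$ form a basis of it.

The same construction, with the same conclusion, applies when $Q$ is replaced
by a polynomial ring over $k$ and $q_1,\dots,q_e$ by its variables. We use this
for the associated graded ring $Q^*=k[q_1^*,\dots,q_e^*]$ of $Q$.
\end{construction}

\begin{lemma}
\label{lem:cycles}
For $l\ge0$, each cycle in $\fa^{l+1}U$ belongs to $\dd(\fa^lU)$.
\end{lemma}

\begin{proof}
As $\dd(x_i)$ lies in $\fa^2$, while $\dd(y_j)$ and $\dd(t_i^{(n)})$ lie in
$\fa U$, one has $\dd(\fa^mU)\subseteq\fa^{m+1}U$. Thus $\dd$ induces on
$\bigoplus_{m\ge0}\fa^mU/\fa^{m+1}U$ a differential that raises $m$ by one. The
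resulting complex is the one that Construction~\ref{con:tate} produces from
$Q^*$ and the classes of the $b_{ij}$ in $\fq/\fq^2$. Its homology is therefore
spanned by the class of $1$.

It follows that a cycle $u\in\fa^{l+1}U$ is congruent modulo $\dd(\fa^lU)$ to a
cycle in $\fa^{l+2}U$. By iteration, $u$ lies in $\dd(\fa^lU)+\fa^mU$ for all
$m$. Each $Q$-module $U_n$ is finite and $\fa^{m+c}U\subseteq\fq^mU$, so
Krull's Intersection Theorem gives $u\in\dd(\fa^lU)$.
\end{proof}

The next result is modeled on the description of rational
Lusternik--Schnirelmann category by F\'elix and Halperin \cite{FH}. That
invariant is related to levels in \cite{BGP}.

\begin{proposition}
\label{prop:retract}
Let $M$ be a DG $A$-module with $\hh M$ finite over $Q$ and concentrated in
degrees $0,\dots,a$. One has $\level AM\le l$ if and only if $M$ is a retract
in $\dcat A$ of a DG module $N$ that is finite over $Q$ and satisfies
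\[
\fa^lN=0\qquad\text{and}\qquad N_n=0\quad\text{for } n\notin[0,a]\,.
\]
\end{proposition}

\begin{proof}
For such an $N$, each $\fa^jN/\fa^{j+1}N$ is a complex of $k$-vector spaces of
finite rank, and so has level at most one. This proves the `if' part.

For the converse, note that $\fa^j\lotimes Ak\simeq\fa^jU$. By
Lemma~\ref{lem:cycles}, the morphism
$\fa^{j+1}\lotimes Ak\to\fa^j\lotimes Ak$ is zero in homology. Resolving the
left-hand factors represents it by a morphism of complexes of $k$-vector
spaces, so it is zero in $\dcat A$. Lemma~\ref{lem:ghost} and induction on $l$
now show that $\fa^l\lotimes AX\to X$ is zero whenever $\level AX\le l$.

Choose a semifree resolution $F$ of $M$ with $F_n$ finite over $Q$ for all $n$
and zero for $n<0$. The inclusion $\fa^lF\to F$ is zero in $\dcat A$, so
$F\to F/\fa^lF$ has a left inverse there. Applying the functor $\tau_{\le a}$,
one sees that $M\simeq\tau_{\le a}F$ is a retract of
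$N=\tau_{\le a}(F/\fa^lF)$.
\end{proof}

Set $\Lambda=A\otimes_Qk$; this is the exterior algebra on the images $\xi_i$
of the $x_i$. Let $\ST\colon\dcat A\to\dcat\Lambda$ be the functor
$\Lambda\lotimes A-$.

\begin{lemma}
\label{lem:transfer}
Let $N$ be a DG $A$-module.
\begin{enumerate}[\rm(1)]
\item If $\hh N$ is finite over $Q$ and nonzero, then
$0<\rank_k\hh{\ST N}<\infty$, and $\cx_AN=\cx_\Lambda\ST N\le c$.
\item If $z_T(B\otimes_AN)=0$ for all $T$ in some family of subsets of
$\{1,\dots,c\}$, then $\ST N$ is isomorphic in $\dcat\Lambda$ to a DG module
annihilated by $\xi_T$ for all those $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $E\to k$ induces a quasi-isomorphism $B\to\Lambda$ with
$z_i\mapsto\xi_i$. Set $X=B\otimes_AN$. As $B$ is semifree over $A$, one has
$\ST N\simeq\Lambda\lotimes BX$.

(1) The Koszul homology $\hh{\ST N}\cong\hh{E\otimes_QN}$ is finite, and it is
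nonzero by Nakayama's Lemma. Adjunction gives
$\Ext{}\Lambda{\ST N}k\cong\Ext{}ANk$; now use \ref{ch:ext}.

(2) Let $\ov B$ and $\ov\Lambda$ be the quotients of $B$ and $\Lambda$ by the
ideals generated by the given $z_T$ and $\xi_T$, respectively. They are free
over $E$ and over $k$ on corresponding sets of monomials, and these are cycles,
so $\ov B\to\ov\Lambda$ is a quasi-isomorphism. By hypothesis $X$ is a DG
$\ov B$-module. It is therefore isomorphic in $\dcat{\ov B}$, and hence in
$\dcat B$, to a DG $\ov\Lambda$-module $Y$. In $\dcat\Lambda$ one gets
$\ST N\simeq\Lambda\lotimes BY\simeq Y$.
\end{proof}

\begin{theorem}
\label{thm:koszul}
Let $M$ be a DG $A$-module with $\hh M$ finite over $Q$ and nonzero. Set
$r=c-\cx_AM$, and let $s$ be the number of nonzero modules $\HH nM$. Then
\[
\level AM\ge\lambda(r,\amp M)\qquad\text{and}\qquad
\sum_{n\in\BZ}\lol Q{\HH nM}\ge\lambda(r,s-1)\,.
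\]
\end{theorem}

\begin{proof}
Expanding products, for each $T\subseteq\{1,\dots,c\}$ one obtains
\begin{equation}
\label{eq:expand}
z_T=\sum_{I\subseteq T}x_Iu_I\quad\text{with}\quad u_I\in\fq^{m(I)}E
\quad\text{and}\quad m(I)=\sum_{i\in T\smallsetminus I}(d_i-1)\,.
\end{equation}

Set $a=\amp M$ and $l=\lambda(r,a)-1$, and suppose $\level AM\le l$. After a
shift, $M$ is a retract of a DG module $N$ as in
Proposition~\ref{prop:retract}. Let $T$ have $r$ elements, and let $I$ be a
subset of $T$. If $|I|>a$, then $x_IN=0$ for degree reasons. If $|I|\le a$,
then
\[
|I|+m(I)=r+\sum_{i\in T\smallsetminus I}(d_i-2)\ge l\,,
\]
so $x_I\fq^{m(I)}N\subseteq\fa^lN=0$. Thus $z_T$ annihilates $B\otimes_AN$. By
Lemma~\ref{lem:transfer}, $\ST M$ is a retract of a DG module annihilated by
the ideal $J(r)$ defined by the weights $w_i=1$. Theorem~\ref{thm:ext}, applied
to the decomposition with a single part, yields $r>r$. This contradiction
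proves the first inequality.

For the second one we use the weights $w_i=d_i-1$. Let $H^1,\dots,H^s$ be the
nonzero homology modules of $M$. We may assume that their Loewy lengths
$l_1,\dots,l_s$ are finite. The $x_i$ act trivially on $H^j$, so
\eqref{eq:expand} gives $z_T(B\otimes_AH^j)=0$ when $w(T)\ge l_j$. By
\ref{ch:built} and Lemma~\ref{lem:transfer}, the hypothesis of
Theorem~\ref{thm:ext} holds for $V=\ST M$.

Let $T_1$ be the shortest initial segment of $1,\dots,r$ with $w(T_1)\ge l_1$,
let $T_2$ be the shortest segment following it with $w(T_2)\ge l_2$, and so on.
This process cannot produce $s$ segments, for adding the unused indices to
$T_s$ would contradict Theorem~\ref{thm:ext}. It thus stops after $p\le s-1$
segments, and the unused indices have total weight at most $l_{p+1}-1$.
Deleting the last element of $T_j$ leaves a set of weight at most $l_j-1$. In
all, $r-p$ indices remain, so
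\[
\sum_{j=1}^sl_j\ge s+\sum_{i=1}^{r-p}(d_i-1)
=r+(s-p)+\sum_{i=1}^{r-p}(d_i-2)\ge\lambda(r,s-1)\,.\qedhere
\]
\end{proof}

\section{Complete intersection local rings I.}
\label{S:ci1}

In this section $(R,\fm,k)$ is a local ring and $\wh R=Q/(f_1,\dots,f_c)$ is a
minimal Cohen presentation: $(Q,\fq,k)$ is regular, and the $f_i$ lie in
$\fq^2$ and minimally generate the ideal. Let $d_i$ be the \emph{order} of
$f_i$, so that $f_i\in\fq^{d_i}\smallsetminus\fq^{d_i+1}$, and number the
relations so that $d_1\le\dots\le d_c$. We use the notation of
Section~\ref{S:koszul} for these data.

Recall that $R$ is complete intersection when $f_1,\dots,f_c$ is a regular
sequence. In that case $c=\codim R$ and $A\to\wh R$ is a quasi-isomorphism.

\begin{theorem}
\label{thm:main}
Let $R$ be complete intersection and $M$ a complex of $R$-modules with $\hh M$
finite and nonzero. With $r=\codim R-\cx_RM$ one has
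\[
\sum_{n\in\BZ}\lol R{\HH nM}\ \ge\ \level RM\ \ge\
r+1+\sum_{i=1}^{r-\amp M}(d_i-2)\,.
\]
If exactly $s$ of the modules $\HH nM$ are nonzero, then also
\[
\sum_{n\in\BZ}\lol R{\HH nM}\ \ge\ r+1+\sum_{i=1}^{r+1-s}(d_i-2)\,.
\]
\end{theorem}

\begin{proof}
The first inequality is recalled in \ref{ch:levels}. View
$\wh M=\wh R\otimes_RM$ as a DG $A$-module. This defines an exact functor
$\dcat R\to\dcat A$ that sends $k$ to $k$, so $\level RM\ge\level A{\wh M}$. By
faithful flatness, $\lol R{\HH nM}=\lol Q{\HH n{\wh M}}$ for each $n$, and
$\cx_RM=\cx_{\wh R}\wh M$. As $A\to\wh R$ is a quasi-isomorphism, the last
number equals $\cx_A\wh M$. It remains to apply Theorem~\ref{thm:koszul}.
\end{proof}

\begin{remark}
Discarding the non-negative terms $d_i-2$ gives \cite[9.1]{AI}; the proof above
does not use the New Intersection Theorem, on which that one relies. The case
$\amp M=0=\cx_RM$ is due to KC and Pollitz \cite[\S4]{KP}, who also present a
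proof by Walker and who allow modules that are not finite.
\end{remark}

\begin{remark}
The complete intersection hypothesis served only to identify $c-\cx_A\wh M$.
Thus, \emph{over every local ring the inequalities in
Theorem~\emph{\ref{thm:main}} hold with $r=c-\cx_A\wh M$}. This number is the
codimension of the cohomological support variety of $M$, see \cite[\S1]{BGP},
so one obtains a sharpening of the first inequality in \cite[Theorem~C]{BGP}.
\end{remark}

\begin{example}
Let $R$ be the group algebra of an elementary abelian $p$-group of rank $c$
over a field of characteristic $p$. All the orders $d_i$ equal $p$, so a finite
free complex $M$ with nonzero homology and amplitude $a\le c$ has
\[
\level RM\ge(c-a)(p-1)+a+1\,.
\]
The bound from \cite{AI} is $c+1$, whatever the values of $p$ and $a$.
\end{example}

\section{Complete intersection local rings II.}
\label{S:ci2}

In this section $R$ is complete intersection, and we keep the notation of
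Section~\ref{S:ci1}. The initial form in $Q^*$ of an element $f\in Q$ is
denoted $f^*$. To determine when the bound on levels is tight we use three
known results.

\begin{chunk}
\label{ch:socle}
If $g_1,\dots,g_e\in\fq$ have orders $n_1,\dots,n_e$ and $g_1^*,\dots,g_e^*$ is
a regular sequence, then $Q/(g_1,\dots,g_e)$ has Loewy length at most
$1+\sum_i(n_i-1)$. Indeed, its associated graded ring is a quotient of
$Q^*/(g_1^*,\dots,g_e^*)$, whose top degree is $\sum_i(n_i-1)$.
\end{chunk}

\begin{chunk}
\label{ch:hub}
For each nonzero $f\in\fq^d$ with $d\ge2$ there are square matrices
$\alpha_1,\dots,\alpha_d$ of some size $m\ge1$, with entries in $\fq$, whose
product is $fI_m$. This is a theorem of Herzog, Ulrich, and Backelin
\cite[\S1]{HUB}.
\end{chunk}

\begin{chunk}
\label{ch:cet}
Let $(G,\mathfrak n,k)$ be a local ring of dimension $n$ that contains a field.
Let $\Omega$ be an $n$th syzygy of $k$ and
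$\varepsilon\colon k\to\shift^n\Omega$ the canonical morphism in $\dcat G$.
Hochster's Canonical Element Theorem \cite{Ho} states that the induced map
$k\to\operatorname{H}^n_{\mathfrak n}(\Omega)$ of local cohomology modules is
not zero.
\end{chunk}

The next lemma adapts the construction of Ulrich modules in \cite{HUB}.

\begin{lemma}
\label{lem:ulrich}
If $f_1^*,\dots,f_c^*$ is a regular sequence and $0\le b\le c$, then there is a
finite $Q$-module $W\ne0$, annihilated by $f_{b+1},\dots,f_c$, such that
$f_1,\dots,f_b$ is $W$-regular and $W/(f_1,\dots,f_b)W$ has Loewy length at
most $\lambda(b,0)$.
\end{lemma}

\begin{proof}
Choose $f_{c+1},\dots,f_e$, of orders $d_{c+1},\dots,d_e\ge2$, so that
$f_1^*,\dots,f_e^*$ is a regular sequence. Then $f_1,\dots,f_e$ is a system of
parameters of $Q$. For $i\le b$ set $m_i=1$, $\alpha_i=f_i$, and $\beta_i=1$.
For $i>b$ use \ref{ch:hub} to write
$f_iI_{m_i}=\alpha_i\beta_i=\beta_i\alpha_i$, where $\alpha_i$ has entries in
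$\fq$ and $\beta_i$ has entries in $\fq^{d_i-1}$. In either case $\beta_i$
induces a map
\[
W_i=\Coker(\alpha_i)\longrightarrow W'_i=\Coker(f_iI_{m_i})\,.
\]

Let $X$ be a tensor product over $Q$ with one factor, $W_i$ or $W_i'$, for each
$i$ in a set $T\subseteq\{1,\dots,e\}$. We claim that $X$ is a nonzero maximal
Cohen--Macaulay module over $Q/(f_i)_{i\in T}$. Indeed, if this holds for $X$
and $j\notin T$, then $f_j$ is $X$-regular, so $\alpha_j$, $\beta_j$, and $f_j$
act injectively on $X^{m_j}$. The Depth Lemma and Nakayama's Lemma then give
the claim for $X\otimes_QW_j$ and $X\otimes_QW_j'$.

Furthermore, $X\otimes_QW_j\to X\otimes_QW'_j$ is injective, because
$\beta_jv=f_jv'$ implies $v=\alpha_jv'$. Changing one factor at a time, we get
an embedding
\[
W_1\otimes_Q\dots\otimes_QW_e\longrightarrow
L=W'_1\otimes_Q\dots\otimes_QW'_e
\]
with image in $\fq^mL$, where $m=\sum_{i>b}(d_i-1)$. Since $L$ is a module over
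$Q/(f_1,\dots,f_e)$, by \ref{ch:socle} the source has Loewy length at most
$1+\sum_{i\le b}(d_i-1)=\lambda(b,0)$. Thus
$W=W_{b+1}\otimes_Q\dots\otimes_QW_e$ has the required properties.
\end{proof}

The following lemma concerns the general setting of Section~\ref{S:koszul}. It
is close in spirit to the theorem of Bruns \cite{Br} on the vanishing of
products in Koszul homology.

\begin{lemma}
\label{lem:vanish}
Let $A$ be the Koszul complex on $c$ elements in the maximal ideal of a regular
local ring $(Q,\fq,k)$ of dimension $e$ that contains a field, and set
$G=\HH0A$. If these elements do not form a regular sequence, then the map
$\Ext{e-c}AkA\to\Ext{e-c}AkG$ is zero.
\end{lemma}

\begin{proof}
The hypothesis means that $n=\dim G$ exceeds $e-c$. The isomorphism of DG
$A$-modules $A\cong\shift^c\Hom QAQ$ gives a natural isomorphism
$\Ext{e-c}AXA\cong\Ext eQXQ$. When $\hh X$ is finite, local duality identifies
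the Matlis dual of this module with $\operatorname{H}^0_\fq(X)$. By
\ref{ch:cet} the map $\operatorname{H}^0_\fq(\varepsilon)$ is injective, so
$\Ext{e-c}A\varepsilon A$ is surjective. In other words, every morphism
$k\to\shift^{e-c}A$ in $\dcat A$ factors through $\shift^n\Omega$. That object
has a semifree resolution concentrated in degrees at least $n$, so it admits no
nonzero morphism to $\shift^{e-c}G$.
\end{proof}

\begin{theorem}
\label{thm:tight}
For a complete intersection $R$ the following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item The sequence $f_1^*,\dots,f_c^*$ is regular.
\item For all $0\le r\le c$ and $a\ge0$ there is a complex of $R$-modules $M$
with finite nonzero homology, $\cx_RM=c-r$, $\amp M=a$, and
$\level RM=\lambda(r,a)$.
\item Some finite $R$-module $M$ of finite projective dimension has
$\lol RM=\lambda(c,0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
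(i)$\implies$(ii). If $M$ serves for the pair $(r,r)$, then
$M\oplus\shift^{a-r}M$ serves for $(r,a)$ when $a>r$. We may thus assume
$a\le r$. Set $b=r-a$, take $W$ from Lemma~\ref{lem:ulrich}, and set
$\ov W=W/(f_1,\dots,f_b)W$.

The module $W$ is a DG module over $A'=Q\langle x_{r+1},\dots,x_c\rangle$. Set
$N=A\otimes_{A'}W$. Adjunction and Lemma~\ref{lem:transfer}(1), applied to
$A'$, give $\cx_AN=\cx_{A'}W\le c-r$. As a complex, $N$ is the Koszul complex
of $f_1,\dots,f_r$ on $W$. Since $f_1,\dots,f_b$ is $W$-regular, the projection
\[
N\to N'=N/(x_1,\dots,x_b,f_1,\dots,f_b)N
=Q\langle x_{b+1},\dots,x_r\rangle\otimes_Q\ov W
\]
is a quasi-isomorphism of DG $A$-modules. The differential of $N'$ is zero, so
its amplitude is $a$. It is annihilated by $\fa^l$ for
$l=\lambda(b,0)+a=\lambda(r,a)$, so Proposition~\ref{prop:retract} gives
$\level AN\le\lambda(r,a)$.

Let $M$ be the complex of $\wh R$-modules corresponding to $N$, viewed over
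$R$. Its homology has finite length, so $\wh R\otimes_RM\simeq M$. Hence
$r'=c-\cx_RM$ is at least $r$. Theorem~\ref{thm:main} and \ref{ch:levels} yield
$\lambda(r',a)\le\level RM\le\lambda(r,a)$. This forces $r'=r$ and
$\level RM=\lambda(r,a)$.

(ii)$\implies$(iii). Take $r=c$ and $a=0$, and use \ref{ch:levels}.

(iii)$\implies$(i). We may assume that $R$ is complete. Set $\delta=e-c$ and
$\sigma=\sum_{i=1}^c(d_i-1)$, so that $\fm^{\sigma+1}M=0$. We first write down
a nonzero class in $\Ext\delta RkR$.

Let $\pi\colon B\to A$ be the $A$-linear chain map of degree $-e$ induced by
the projection $E\to E_e\cong Q$. Let $\rho\colon U\to B/(z_1,\dots,z_c)$ be
the morphism of DG $B$-algebras that annihilates $t_i^{(n)}$ for $n\ge1$. The
formula
\[
\theta(u)=\pi\big(z_1\cdots z_c\,\rho(u)\big)
\]
defines an $A$-linear chain map $\theta\colon U\to A$ of degree $-\delta$.
Under the isomorphism $B\to\Hom ABA$ of degree $-e$ given by
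$v\mapsto\pi(v\cdot-)$, the restriction of $\theta$ to $B$ corresponds to
$z_1\cdots z_c$. The class of this cycle in $\hh B\cong\Lambda$ is not zero, so
$\theta$ is not null-homotopic. As $A\to R$ is a quasi-isomorphism,
$\ov U=R\otimes_AU$ is a free resolution of $k$, and the induced map
$\ov\theta\colon\ov U_\delta\to R$ represents a nonzero class in
$\Ext\delta RkR$.

Repeat these constructions over $Q^*$, using the classes $b_{ij}^*$ of the
$b_{ij}$ in $\fq^{d_i-1}/\fq^{d_i}$; note that $f_i^*=\sum_jb^*_{ij}q_j^*$. One
obtains a complex $\ov U{}^*$ of free modules over
$G=Q^*/(f_1^*,\dots,f_c^*)$, with the same monomial basis as $\ov U$, and a
cocycle $\ov\theta{}^*\colon\ov U{}^*_\delta\to G$. Assign internal degrees
$\deg y_j=1$ and $\deg t_i=d_i$. The differential of $\ov U{}^*$ then has
internal degree zero, and $\ov\theta{}^*$ has internal degree $\sigma-\delta$.

The nonzero matrix entries of the differential of $\ov U$ are, up to sign,
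images of the $q_j$ and the $b_{ij}$. The map $\ov\theta$ vanishes on monomials
involving some $t_i$, and its values on the other monomials are, up to sign,
maximal minors of $(b_{ij})$. The differential of $\ov U{}^*$ and the map
$\ov\theta{}^*$ are given by the same expressions in the $q_j^*$ and the
$b_{ij}^*$.

Suppose (i) fails. Apply Lemma~\ref{lem:vanish} over the localization of $Q^*$
at its homogeneous maximal ideal. As this localization is faithful on graded
modules, one gets $\ov\theta{}^*=h^*\dd$ for some map
$h^*\colon\ov U{}^*_{\delta-1}\to G$ of internal degree $\sigma-\delta$. For
each basis element $v$ of $\ov U_{\delta-1}$ choose
$h(v)\in\fm^{\deg v+\sigma-\delta}$ lifting the image of $h^*(v)$ under the
natural map $G\to\bigoplus_n\fm^n/\fm^{n+1}$. By the preceding paragraph, each
basis element $v$ of $\ov U_\delta$ then satisfies
\[
(\ov\theta-h\dd)(v)\in\fm^{\deg v+\sigma-\delta+1}\subseteq\fm^{\sigma+1}\,;
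\]
the inclusion holds because $d_i\ge2$ implies $\deg v\ge\delta$. Consequently,
for every homomorphism $\varphi\colon R\to M$ the map
$\Ext\delta Rk\varphi$ annihilates the class of $\ov\theta$.

On the other hand, $R$ is Gorenstein of dimension $\delta$, so for finite
modules $X$ of finite projective dimension there are natural isomorphisms
\[
\Rhom RkX\simeq\Rhom RkR\lotimes RX\simeq\shift^{-\delta}k\lotimes RX\,.
\]
They identify $\Ext\delta Rk\varphi$ with $k\otimes_R\varphi$, and this map is
injective when $\varphi(1)\notin\fm M$. As $M\ne0$, we have a contradiction.
\end{proof}

\begin{remark}
Under condition (i), the case $a=0$ shows that all the inequalities in
Theorem~\ref{thm:main} are tight for modules of every complexity. We do not
claim that the last inequality in that theorem is tight when $s\ge2$.
\end{remark}

\section{Generalized Loewy length}
\label{S:gll}

The \emph{generalized Loewy length} $\gll R$ of a local ring $R$ is the least
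Loewy length of a quotient of $R$ by a system of parameters. The Loewy Length
Conjecture of Corso, Huneke, Polini, and Ulrich, stated in the introduction of
\cite{KP}, asserts that $\lol RM\ge\gll R$ for each nonzero module $M$ of
finite projective dimension. It would thus supply the optimal bound for such
modules when the conditions in Theorem~\ref{thm:tight} fail. A companion
conjecture, \cite[Conjecture~3.1]{KP}, asserts that $\gll$ does not decrease
along flat local extensions of Cohen--Macaulay rings with infinite residue
fields. We disprove both.

In this section $k$ is an arbitrary field and $t\ge2$ is an integer. We set
\[
n=2t+1\,,\qquad g=x^t-y^{t+1}\,,\qquad\text{and}\qquad
R=\frac{k[\![x,y,z]\!]}{(z^2-x^{3n},\ gz-y^n)}\,.
\]

\begin{lemma}
\label{lem:domain}
The ring $R$ is a complete intersection domain of dimension one, in which
$g\ne0$.
\end{lemma}

\begin{proof}
In $k[\![y,z]\!]/(y^{t+1}z+y^n)$ the element $z$ is a parameter of colength
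$n$, so $R/xR$ has length $2n$. Thus $R$ is complete intersection of dimension
one, and is free of rank $2n$ over $k[\![x]\!]$.

Let $\mathfrak r$ be a minimal prime of $R$. Extend the $x$-adic valuation to a
valuation $\nu$ of the field of fractions of $R/\mathfrak r$, with $\nu(x)=1$;
it is non-negative on $R/\mathfrak r$. The relations give $\nu(z)=3n/2$ and
$n\nu(y)=\nu(g)+3n/2$. Hence $\nu(y)>1$, so $\nu(g)=t$ and
$\nu(y)=(4n-1)/2n$. The ramification index of $\nu$ is therefore at least $2n$,
and so is the rank of $R/\mathfrak r$ over $k[\![x]\!]$. It follows that
$\mathfrak r=0$.
\end{proof}

\begin{lemma}
\label{lem:parameters}
Set $P=k[\![x,y,v_1,\dots,v_m]\!]$ with $m\ge0$, and let $\fp$ be its maximal
ideal. If $\gll R[\![v_1,\dots,v_m]\!]\le l$ and $n\le l<3n$, then there are
$u_0,\dots,u_m\in\fp$ with
\[
\fp^{l-1}+g\,\fp^{l-n}\subseteq(u_0,\dots,u_m,y^n)\,.
\]
\end{lemma}

\begin{proof}
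Let $\fq$ be the maximal ideal of $P[\![z]\!]$. By hypothesis, there are
$w_0,\dots,w_m\in\fq$ such that $C=P[\![z]\!]/(w_0,\dots,w_m,gz-y^n)$
satisfies $\fq^lC\subseteq(z^2-x^{3n})C$. As $x^{3n}\in\fq^{l+1}$, Nakayama's
Lemma gives $\fq^lC\subseteq z^2C$. Thus $w_0,\dots,w_m,gz-y^n,z$ is a system
of parameters of $P[\![z]\!]$, and so $z$ is $C$-regular. Cancel it in the
inclusions
\[
z\fq^{l-1}C\subseteq z^2C\qquad\text{and}\qquad
zg\,\fq^{l-n}C=y^n\fq^{l-n}C\subseteq z^2C\,.
\]
One finds that $\fp^{l-1}$ and $g\fp^{l-n}$ annihilate
$C/zC=P/(u_0,\dots,u_m,y^n)$, where $u_i$ is the image of $w_i$ in $P$.
\end{proof}

\begin{theorem}
\label{thm:gll}
The complete intersection domain $R$ has the following properties.
\begin{enumerate}[\rm(1)]
\item There is a finite $R$-module $M$ of projective dimension one with
$\lol RM=2t+2$.
\item One has $\gll R=3t+1$.
\item For each $m\ge0$ one has $\gll R[\![v_1,\dots,v_m]\!]\ge2t+3$.
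\item If $t=h^2$ for an integer $h\ge2$, then
$\gll R[\![v]\!]\le\gll R-(h-1)^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Set $P=k[\![x,y]\!]$, and let it act on $D=k[\![s]\!]$ through
$x\mapsto s^{t+1}$ and $y\mapsto s^t$. The $P$-module $D$ is finite, has
projective dimension one, and is annihilated by $g$. Thus
$\operatorname{Tor}_1^P(D,R)$ is a submodule of a free $R$-module and is
annihilated by $g$, so it is zero by Lemma~\ref{lem:domain}. Therefore
\[
M=D\otimes_PR\cong k[s,z]/(s^{tn},z^2)
\]
has projective dimension one over $R$. It is annihilated by $(x,y)^n$ and by
$z^2$, but not by $y^{n-1}z$. Its Loewy length is thus $n+1=2t+2$.

(2) The ring $R/gR$ is defined by $g$, $y^n$, and $z^2-x^{3n}$, whose initial
forms are $x^t$, $y^n$, and $z^2$. Now \ref{ch:socle} gives
$\gll R\le n+t=3t+1$.

Suppose $\gll R\le3t$. Lemma~\ref{lem:parameters} provides an element
$u\in\fp=(x,y)P$ with
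\[
\fp^{3t-1}+g\,\fp^{t-1}\subseteq(u,y^n)\,.
\]
Give $x$ weight $t+1$ and $y$ weight $t$, and let $u'\in k[x,y]$ be the nonzero
component of $u$ of lowest weight. The polynomials $x^{t-1}g$ and $y^{t-1}g$
are homogeneous, of weights $2t^2+t-1$ and $2t^2$, while $y^n$ has weight
$2t^2+t$. Each of them is therefore the component of lowest weight of a
multiple of $u$, and so is divisible by $u'$. Hence $u'$ divides $g$. As $g$ is
irreducible and $u'$ is not constant, $u'$ is a scalar multiple of $g$.

Every monomial in $u$ thus has weight at least $t(t+1)$, so $u$ lies in
$\fp^t$. Theorem~\ref{thm:main}, applied to the artinian complete intersection
$P/(u,y^n)$ as a module over itself, shows that its Loewy length is at least
$1+(t-1)+(n-1)=3t$. This contradicts $\fp^{3t-1}\subseteq(u,y^n)$.

(3) Suppose not. Lemma~\ref{lem:parameters}, with $l=n+1$ and with $P$ and
$\fp$ as in that lemma, gives
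\[
\fp^nC+g\,\fp C\subseteq y^nC\qquad\text{for}\qquad C=P/(u_0,\dots,u_m)\,.
\]
In particular, $C$ is complete intersection of dimension one and $y$ is
$C$-regular. A minimal Cohen presentation of $C/y^nC$ is obtained from one of
$C$ by adding a relation of order at least $n$. Theorem~\ref{thm:main} yields
\[
n\ge\lol C{(C/y^nC)}\ge n+\codim C\,.
\]
Thus $C$ is a discrete valuation ring; let $\nu$ be its normalized valuation.
The inclusion $\fp^nC\subseteq y^nC$ gives $\nu(y)=1$. As $t\nu(x)\ne t+1$, one
has $\nu(g)\le t+1$. Now $g\fp C\subseteq y^nC$ gives $t+2\ge n=2t+1$, which is
impossible for $t\ge2$.

(4) The ideal $(x^h-y^{h-1}v,\ v^h-y^{h+1})$ contains $g$, because modulo this
ideal one has $x^t=y^{h(h-1)}v^h=y^{t+1}$. The corresponding quotient of
$R[\![v]\!]$ is thus defined in $k[\![x,y,z,v]\!]$ by the four elements
\[
x^h-y^{h-1}v\,,\qquad v^h-y^{h+1}\,,\qquad y^n\,,\qquad z^2-x^{3n}\,.
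\]
Their initial forms $x^h-y^{h-1}v$, $v^h$, $y^n$, $z^2$ are a regular sequence.
By \ref{ch:socle}, the quotient has Loewy length at most
$n+2h-1=3t+1-(h-1)^2$.
\end{proof}

The module $M$ has finite projective dimension over $R[\![v_1,\dots,v_m]\!]$ as
well. Thus (1) and (3) show that the Loewy Length Conjecture fails over every
field and in every positive dimension. By (2), in dimension one it fails by at
least $t-1$. For infinite $k$, part (4) disproves \cite[Conjecture~3.1]{KP}.

\begin{example}
For $t=2$ the ring is $k[\![x,y,z]\!]/(z^2-x^{15},\,x^2z-y^3z-y^5)$. Its
generalized Loewy length is $7$, whereas the cokernel of the injective map
\[
\begin{pmatrix}x&-y^2\\-y&x\end{pmatrix}\colon R^2\to R^2
\]
has Loewy length $6$.
\end{example}

\begin{remark}
Over infinite residue fields the Loewy Length Conjecture holds when the
associated graded ring is Cohen--Macaulay; see \cite{KP}, and \cite{ABIM} for
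Gorenstein rings. This covers artinian rings and hypersurfaces, so over such
fields the dimension and the codimension of $R$ are as small as possible.
Asgharzadeh's counterexamples \cite[\S6]{As} are hypersurfaces over finite
fields. They build on an example of Hashimoto and Shida \cite{HS}, in which
$\gll$ drops when the residue field is enlarged. De Stefani \cite{DS} had found
one-dimensional complete intersections whose generalized Loewy length exceeds
their Auslander index.
\end{remark}

\end{document}
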